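\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\NAT}{\mathtt{nat}}
\newcommand{\unit}{\langle\rangle}
\newcommand{\IN}{\mathtt{in}}
\newcommand{\CASE}[1]{\mathtt{case}~#1~\mathtt{of}~}
\newcommand{\CH}{\mathord{\texttt{?}}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\Stk}{\mathit{Stk}}
\newcommand{\Rel}{\mathit{Rel}}
\newcommand{\obs}{\mathrm{obs}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\pure}{\leadsto}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\bb}{{\bot\!\!\bot}}
\newcommand{\ctx}{\mathrel{\lesssim^{\mathit{ctx}}}}
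\newcommand{\ciu}{\mathrel{\lesssim^{\mathit{ciu}}}}
\newcommand{\lgr}{\mathrel{\lesssim^{\mathit{log}}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\CK}{\omega_1^{\mathrm{CK}}}

\title{Finite Step Indices Suffice for Countable Nondeterminism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Step-indexed logical relations that characterize must-equivalence in the
presence of countable choice have been indexed over the uncountable ordinal
$\omega_1$. We show that the natural numbers suffice. For a call-by-value
calculus with recursive types, impredicative polymorphism and countable choice,
we give an $\omega$-indexed biorthogonal logical relation that is sound and
complete for must-contextual approximation. The construction applies to every
observation defined as a least fixed point of monotone operations, continuous
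or not. This includes the worst-case termination probability of programs that
mix countable and probabilistic choice. We also prove two lower bounds. If the
indices are dropped, some recursive types have no interpretation. If the
relation must be closed under reduction on the right, as the $\omega_1$-indexed
one is, then the least possible index ordinal is the Church--Kleene ordinal.
\end{abstract}

\section{Introduction}

A program that can choose an arbitrary natural number may be certain to
terminate although its running time has no finite bound. This makes countable
choice suitable for modelling fair scheduling. It is also the reason why
semantic methods based on $\omega$-continuity fail for it~\cite{AP,Lassen}.

Birkedal, Bizjak and Schwinghammer~\cite{BBS} met this difficulty by extending
step-indexing~\cite{AM} into the transfinite. Their language is a call-by-value
calculus with recursive and polymorphic types. Their main result is that a
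biorthogonal logical relation indexed over $\omega_1$ coincides with
must-contextual approximation \cite[Theorems 2.8 and 5.5]{BBS}. They remark that
the least non-recursive ordinal, $\CK$, would be enough to stratify
must-convergence. Indices from $\omega_1$ are used again in the guarded type
theory of Bizjak, Birkedal and Miculan~\cite{BBM}, and in the model of Aguirre
and Birkedal~\cite{AB} for countable choice combined with probability. Logics
that prove termination-preserving refinements with natural number indices
impose finiteness conditions on the nondeterminism or on the
refinement~\cite{TJH,Trillium}. Transfinite indices are the established way to
lift such conditions~\cite{TI}.

We show that must-contextual approximation for the full language of~\cite{BBS}
is characterized by a logical relation whose indices are natural numbers. No
restriction is placed on the programs or on their choices.

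\subsection*{Overview of the technical development}

A biorthogonal logical relation is determined by an indexed relation between
whole programs, which we call an observation relation. The usual one for
must-approximation relates $p$ to $q$ at index $n$ if $q$ must-converges or $p$
can run for $n$ steps. Now let $p$ choose a number and count down from it. Then
$p$ is related to a divergent program at every finite index, although $p$ must
converge. The fault is that the choice made by $p$ is allowed to depend on $n$.

The observation relation of Section~\ref{sec:indexed} removes this dependence.
The two programs run side by side and receive the same answers to their
choices, so a choice gives rise only to a universal quantifier. There is a
single existential quantifier: before each step, the right-hand program may be
replaced by one that is no more convergent, and no larger than the two programs
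together. There are finitely many such replacements, so one of them works for
all $n$. This gives soundness.

These few replacements also give completeness (Section~\ref{sec:theory}).
Suppose that $f$ contextually approximates $f'$, and that we have to relate
$E[f\,u]$ to $E'[f'\,u']$. We replace the second program by $E'[f\,u']$ and
apply the fundamental property to $f$. The replacement is small enough because
$f$ is a subterm of the first program.

\subsection*{Summary of contributions}

We determine how much indexing a biorthogonal logical relation for
must-approximation needs.
\begin{itemize}
\item The ordinal $\omega$ suffices for soundness and completeness
 (Theorem~\ref{thm:main}). The theorem holds for all observations given by
 least fixed points, including the probabilistic one that is treated with
 $\omega_1$ indices in~\cite{AB}.
\item No smaller ordinal suffices (Proposition~\ref{prop:finite}). Without
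 indices, the defining equations have no solution (Theorem~\ref{thm:none}).
\item Our observation relation is not closed under reduction of the right-hand
 program, and this cannot be repaired. Among observation relations with that
 closure property, the least index ordinal is exactly $\CK$
 (Theorem~\ref{thm:ck}).
\end{itemize}
Section~\ref{sec:appl} shows that the $\omega$-indexed relation supports data
refinement, recursion-induction and relational parametricity.

\section{A lambda calculus with countably branching operations}
\label{sec:lang}

\subsection*{Syntax and operational semantics}

Fix a finite set $\Sigma$ of operation symbols $c$. Types, values, terms and
evaluation contexts are given by
\begin{align*}
\tau &::= \alpha \mid \ONE \mid \tau_1\times\tau_2 \mid \tau_1\to\tau_2 \mid
 \mu\alpha.\tau_1+\dots+\tau_m \mid \forall\alpha.\tau\\
v &::= x \mid \unit \mid \langle v_1,v_2\rangle \mid \lambda x.e \mid \IN_j\,v \mid \Lambda\alpha.e\\
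e &::= v \mid c \mid \mathtt{proj}_i\,v \mid v\,e \mid
 \CASE{v}(\dots\mid\IN_j\,x_j.\,e_j\mid\dots) \mid v\,\tau\\
E &::= [\,] \mid v\,E .
\end{align*}
For $\Sigma=\{\CH\}$ this is the language of~\cite{BBS}. The judgement
$\Delta;\Gamma\vdash e:\tau$ is defined by the usual rules of System~F with
products, together with the following. A recursive type
$\theta=\mu\alpha.\tau_1+\dots+\tau_m$ is introduced by $\IN_j$ and eliminated by
$\mathtt{case}$, its $j$th summand having type $\tau_j[\theta/\alpha]$. Every $c$
has type $\NAT=\mu\alpha.\ONE+\alpha$, whose closed values are the numerals
$\num0=\IN_1\unit$ and $\num{k+1}=\IN_2\,\num k$. We use $\mathtt{let}$ as
notation for a $\beta$-redex, and use it to apply terms that are not values.

The \emph{pure} reductions are the following, closed under evaluation contexts:
\begin{gather*}
(\lambda x.e)\,v\pure e[v/x],\qquad
(\Lambda\alpha.e)\,\tau\pure e[\tau/\alpha],\qquad
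\mathtt{proj}_i\langle v_1,v_2\rangle\pure v_i,\\
\CASE{\IN_j\,v}(\dots\mid\IN_j\,x_j.\,e_j\mid\dots)\pure e_j[v/x_j].
\end{gather*}
The last kind is called an \emph{unfold-fold} reduction. The full reduction
relation $\longmapsto$ consists of the pure steps and the steps
$E[c]\longmapsto E[\num k]$ for $k\in\N$. Preservation, progress and canonical
forms hold as usual. We write $e\Downarrow$ if the closed term $e$ has no
infinite reduction sequence, and $e\uparrow$ otherwise.

We write $\Val(\tau)$ for the closed values of a closed type $\tau$, and
$\Stk(\tau)$ for the closed evaluation contexts that accept $\tau$ and return
$\ONE$. We call the latter \emph{stacks}. A \emph{program} is a closed term of
type $\ONE$. Reduction ignores types, and we identify programs that differ only
in their type arguments. Exactly one of the following holds for a program: it
is $\unit$, it has a unique pure reduct, or it is $E[c]$ for a unique $E$
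and~$c$.

The \emph{size} $|e|$ is the number of nodes in the syntax tree of $e$, where
types count for nothing and $\IN_j$ counts for $j$. Up to renaming of bound
variables, there are finitely many programs of each size.

Recursion is definable as in~\cite{Lassen,BBS}. For a closed value $v$ of type
$(\sigma\to\tau)\to(\sigma\to\tau)$, put
\begin{gather*}
d_v=\lambda y.\,\CASE{y}\IN\,y'.\ v\,(\lambda x.(\lambda z.z\,x)(y'\,y)),\\
\mathit{fix}(v)=d_v\,(\IN\,d_v),\qquad
h_v=\lambda x.(\lambda z.z\,x)\,\mathit{fix}(v).
\end{gather*}
Then $\mathit{fix}(v)\pure^2 v\,h_v$. Thus every computable function on numerals
is definable without operations, and there is a program $\Omega$ with an
infinite pure reduction sequence.

\subsection*{Contextual approximation}

\begin{defi}[Observation]
An \emph{observation} consists of a complete lattice $A$ and a monotone map
$\phi_c:A^\N\to A$ for each $c\in\Sigma$. It determines a monotone operator
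$\Phi$ on functions from programs to $A$:
\[
\Phi(F)(\unit)=\top,\qquad
\Phi(F)(p)=F(p')\ \text{ if }p\pure p',\qquad
\Phi(F)(E[c])=\phi_c\bigl((F(E[\num k]))_{k\in\N}\bigr).
\]
We write $\obs$ for the least fixed point of $\Phi$.
\end{defi}

Note that $\obs$ is invariant under pure steps. The \emph{must observation} has
$\Sigma=\{\CH\}$, $A=\{\bot<\top\}$ and $\phi_{\CH}=\bigwedge$. For it,
$\obs(p)=\top$ if and only if $p\Downarrow$. Taking $\phi_{\CH}=\bigvee$ gives
may-convergence. Taking $\Sigma=\{\CH,\mathtt{flip}\}$, $A=[0,1]$,
$\phi_{\CH}=\inf$ and $\phi_{\mathtt{flip}}(a)=(a_0+a_1)/2$ gives the worst-case
termination probability studied in~\cite{AB}, here with a fair coin as the
source of randomness. Unless we say otherwise, the observation is arbitrary.

A \emph{type-indexed relation} relates terms that have the same type in the same
contexts $\Delta;\Gamma$. It is \emph{compatible} if two terms built by the same
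typing rule from related premises are related. It is a \emph{precongruence} if
it is also reflexive and transitive. It is \emph{adequate} if
$\obs(p)\le\obs(q)$ whenever it relates programs $p$ and $q$.

\begin{defi}[Contextual and CIU approximation]
The relation $\ctx$ is the largest adequate precongruence. We write
$\Delta;\Gamma\vdash e\ciu e':\tau$ if
\[\obs(E[e\delta\gamma])\le\obs(E[e'\delta\gamma])\]
for all substitutions $\delta$ of closed types for $\Delta$, all well-typed
substitutions $\gamma$ of closed values for $\Gamma\delta$, and all
$E\in\Stk(\tau\delta)$.
\end{defi}

For may- and must-convergence these are the relations of~\cite{BBS}. There,
convergence is observed at every type. This makes no difference, since $e$ and
$(\lambda x.\unit)\,e$ converge together.

\begin{thm}[CIU theorem]\label{thm:ciu}
The largest adequate precongruence exists and equals $\ciu$.
\end{thm}

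Theorems of this form go back to Mason and Talcott~\cite{MT}, and the may and
must cases are in~\cite{BBS}. We prove it in Section~\ref{sec:theory}, using
finite indices only.

\section{Indexed relations}
\label{sec:indexed}

Let $\kappa\ge1$ be an ordinal. A \emph{$\kappa$-indexed relation} is a
decreasing family $(R_\beta)_{\beta<\kappa}$ of relations. The main theorem uses
$\kappa=\omega$. Other ordinals are needed only for the lower bounds.

\subsection*{Observation relations}

For a relation $X$ on programs, let $\St(X)$ be the set of pairs $(p,q)$ that
\emph{step together into} $X$, meaning that
\begin{itemize}
\item $p\pure p'$ and $q\pure q'$ with $(p',q')\in X$, or
\item $p=E[c]$ and $q=E'[c]$ for the same $c$, and
 $(E[\num k],E'[\num k])\in X$ for all $k\in\N$.
\end{itemize}
The successor pairs are determined by $p$ and $q$. Hence $\St$ is monotone and
preserves intersections of nonempty families.

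\begin{defi}[Observation relation]\label{def:pole}
An \emph{observation relation} is a $\kappa$-indexed relation $\cO$ on programs
such that for all $\beta<\kappa$:
\begin{enumerate}
\item[(O1)] if $\obs(q)=\top$, then $(p,q)\in\cO_\beta$;
\item[(O2)] $\St(\cO_\beta)\subseteq\cO_\beta$;
\item[(O3)] if $p\pure p'$ is an unfold-fold reduction, $q\pure q'$, and
 $(p',q')\in\cO_\nu$ for all $\nu<\beta$, then $(p,q)\in\cO_\beta$.
\end{enumerate}
It is \emph{adequate} if $(p,q)\in\bigcap_\beta\cO_\beta$ implies
$\obs(p)\le\obs(q)$. It has the \emph{exchange property} if
\[
(p,r)\in\St(\cO_\beta),\quad \obs(r)\le\obs(q),\quad |r|\le|p|+|q|
\quad\text{imply}\quad (p,q)\in\cO_\beta .
\]
\end{defi}

The must model of~\cite{BBS} is built on the observation relation
$\{(p,q)\mid p\Downarrow_\beta\ \Rightarrow\ q\Downarrow\}$ for $\beta<\omega_1$.
Here $p\Downarrow_\beta$ says that $\beta$ bounds the ordinal height of the
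reduction tree of $p$, counted in unfold-fold steps.

\subsection*{The bounded observation relation}

A \emph{gauge} is a monotone function $g:\N\to\N$ with $g(m)\ge m$. The identity
is a gauge, and it suffices for the main theorem. Larger gauges are convenient
in applications.

\begin{defi}\label{def:B}
Fix a gauge $g$. Let $\cB_0$ consist of all pairs of programs. Let
$(p,q)\in\cB_{n+1}$ if $\obs(p)\le\obs(q)$, or if there is a program $r$ with
\[
|r|\le g(|p|+|q|),\qquad \obs(r)\le\obs(q),\qquad (p,r)\in\St(\cB_n).
\]
\end{defi}

\begin{prop}\label{prop:B}
$(\cB_n)_{n<\omega}$ is an adequate observation relation with the exchange
property.
\end{prop}

\begin{proof}
The set $\cB_{n+1}$ depends monotonically on $\cB_n$, so the family is
decreasing by induction. Condition (O1) is immediate. The hypotheses of the
exchange property at index $n$ give $(p,q)\in\cB_{n+1}\subseteq\cB_n$. Condition
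(O2) is the case $r=q$ of this. Condition (O3) is trivial at index $0$, and at
index $n+1$ it follows from the definition with $r=q$.

For adequacy, let $\cB_\infty=\bigcap_n\cB_n$ and
\[
F(p)=\bigwedge\{\obs(q)\mid (p,q)\in\cB_\infty\}.
\]
We must show $\obs\le F$. By the Knaster--Tarski theorem it is enough to show
$\Phi(F)\le F$, that is, $\Phi(F)(p)\le\obs(q)$ for every $(p,q)\in\cB_\infty$.

Since $(p,p)\in\cB_\infty$ for every $p$, we have $F\le\obs$ and hence
$\Phi(F)\le\obs$. This settles the case $\obs(p)\le\obs(q)$.

Otherwise, for every $n$, the membership $(p,q)\in\cB_{n+1}$ is witnessed by a
program of size at most $g(|p|+|q|)$. There are finitely many such programs, so
a single $r$ is a witness for infinitely many $n$, and hence for all $n$. Thus
$\obs(r)\le\obs(q)$ and $(p,r)\in\bigcap_n\St(\cB_n)=\St(\cB_\infty)$. If
$p\pure p'$ and $r\pure r'$, then
\[
\Phi(F)(p)=F(p')\le\obs(r')=\obs(r).
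\]
If $p=E[c]$ and $r=E'[c]$, then monotonicity of $\phi_c$ gives
\[
\Phi(F)(p)=\phi_c\bigl((F(E[\num k]))_k\bigr)
\le\phi_c\bigl((\obs(E'[\num k]))_k\bigr)=\obs(r).
\]
In both cases $\Phi(F)(p)\le\obs(q)$.
\end{proof}

\section{Equational theory}
\label{sec:theory}

Fix a $\kappa$-indexed observation relation $\cO$. The definitions below, and
the proof of the fundamental property, follow the usual pattern of step-indexed
biorthogonality~\cite{Pitts10,BBS}.

\subsection*{The logical relation}

Let $\Rel(\tau,\tau')$ be the set of $\kappa$-indexed relations between
$\Val(\tau)$ and $\Val(\tau')$. Each such $R$ lifts to stacks and to closed
terms of the corresponding types:
\begin{align*}
R^\bot_\beta&=\{(E,E')\mid\forall\nu\le\beta.\ \forall(v,v')\in R_\nu.\ (E[v],E'[v'])\in\cO_\nu\},\\
R^\bb_\beta&=\{(e,e')\mid\forall\nu\le\beta.\ \forall(E,E')\in R^\bot_\nu.\ (E[e],E'[e'])\in\cO_\nu\}.
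\end{align*}
Let $\Delta=\vec\alpha$, let $\delta,\delta'$ be closing type substitutions, and
let $R_i\in\Rel(\alpha_i\delta,\alpha_i\delta')$. For a type $\tau$ over $\Delta$
we define $\den\tau\vec R\in\Rel(\tau\delta,\tau\delta')$ by induction on $\tau$.
All values below range over the appropriate closed types.
\begin{align*}
(\den{\alpha_i}\vec R)_\beta&=(R_i)_\beta,\qquad\qquad
(\den{\ONE}\vec R)_\beta=\{(\unit,\unit)\},\\
(\den{\tau_1\times\tau_2}\vec R)_\beta&=
 \{(\langle v_1,v_2\rangle,\langle v_1',v_2'\rangle)\mid (v_i,v_i')\in(\den{\tau_i}\vec R)_\beta\text{ for }i=1,2\},\\
(\den{\sigma\to\tau}\vec R)_\beta&=
 \{(f,f')\mid\forall\nu\le\beta.\ \forall(u,u')\in(\den\sigma\vec R)_\nu.\ (f\,u,f'\,u')\in(\den\tau\vec R)^\bb_\nu\},\\
(\den{\forall\alpha.\tau}\vec R)_\beta&=
 \{(v,v')\mid\forall\sigma,\sigma'.\ \forall R\in\Rel(\sigma,\sigma').\ (v\,\sigma,v'\,\sigma')\in(\den\tau(\vec R,R))^\bb_\beta\}.
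\end{align*}
Finally, $\den{\mu\alpha.\tau_1+\dots+\tau_m}\vec R$ is the unique $D$ with
\[
D_\beta=\{(\IN_j\,v,\IN_j\,v')\mid 1\le j\le m,\ \ \forall\nu<\beta.\ (v,v')\in(\den{\tau_j}(\vec R,D))_\nu\}.
\]
By induction on $\tau$, level $\beta$ of $\den\tau\vec R$ depends only on the
levels $\le\beta$ of $\vec R$. So the last equation determines $D$ by recursion
on $\beta$. Another induction on $\tau$, using uniqueness of $D$, gives the
substitution law
\begin{equation}\label{eq:subst}
\den{\tau[\sigma/\alpha]}\vec R=\den\tau(\vec R,\den\sigma\vec R).
\end{equation}
We omit $\vec R$ when it is empty or clear. Induction on $\min(j,j')$ shows that
\begin{equation}\label{eq:nat}
(\num j,\num{j'})\in\den\NAT_\beta\iff j=j'\ \text{ or }\ \beta<\min(j,j').
\end{equation}

Open terms are related through their abstractions. For
$\Gamma=x_1{:}\sigma_1,\dots,x_k{:}\sigma_k$, put
$\Pi\Gamma=\sigma_1\times(\dots\times(\sigma_k\times\ONE))$. The closed values of
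$\Pi\Gamma\delta$ are the tuples $\langle\gamma\rangle$ that list a value
substitution $\gamma$. Let $\lambda\Gamma.e$ be the function that unpacks such a
tuple by projections and then runs $e$, so that
$(\lambda\Gamma.e)\delta\,\langle\gamma\rangle\pure^*e\delta\gamma$. For empty
$\Gamma$ it is $\lambda z.e$.

\begin{defi}[Logical approximation]\label{def:log}
$\Delta;\Gamma\vdash e\lgr e':\tau$ holds if, for all $\delta,\delta',\vec R$ and
all $\beta<\kappa$,
\[
((\lambda\Gamma.e)\delta,\ (\lambda\Gamma.e')\delta')\in(\den{\Pi\Gamma\to\tau}\vec R)_\beta .
\]
\end{defi}

Here, and in the clauses for $\to$ and $\forall$, we relate applications,
whereas~\cite{BBS} relates the bodies after substitution. In the model
of~\cite{BBS} the two formulations are equivalent, because its term relations
are invariant under the reductions involved \cite[Lemma~4.5]{BBS}. In ours, it
is still sufficient to relate the substituted bodies, by part (2) of the next
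lemma.

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}
\item $R_\beta\subseteq R^\bb_\beta$.
\item If $e\pure e_1$, $e'\pure e_1'$ and $(e_1,e_1')\in R^\bb_\beta$, then
 $(e,e')\in R^\bb_\beta$.
\item If $(f,f')\in\den{\sigma\to\tau}_\beta$ and $(E,E')\in\den\tau^\bot_\beta$,
 then $(E[f\,[\,]],E'[f'\,[\,]])\in\den\sigma^\bot_\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (3) follow by unfolding the definitions, since all families are
decreasing. Part (2) is (O2).
\end{proof}

\begin{prop}[Fundamental property]\label{prop:fund}
Let $\Delta;\Gamma\vdash e:\tau$, and suppose that
$(\gamma(x),\gamma'(x))\in(\den\sigma\vec R)_\beta$ for all $x{:}\sigma\in\Gamma$.
Then $(e\delta\gamma,e\delta'\gamma')\in(\den\tau\vec R)^\bb_\beta$. If $e$ is a
value, the pair belongs to $(\den\tau\vec R)_\beta$.
\end{prop}

\begin{proof}
We use induction on the typing derivation, for all $\vec R$, $\beta$, $\gamma$
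and $\gamma'$ at once. For values it suffices to prove the second claim, by
Lemma~\ref{lem:basic}(1).
\begin{itemize}
\item Variables, $\unit$ and pairs are immediate. For $\IN_j\,v$, the induction
 hypothesis relates the instances of $v$ at index $\beta$, and hence at every
 $\nu<\beta$. Now apply~\eqref{eq:subst}.
\item For $\lambda x.b$, take $\nu\le\beta$ and arguments related at $\nu$. The
 induction hypothesis at $\nu$ relates the two instances of $b$, and
 Lemma~\ref{lem:basic}(2) relates the applications. For $\Lambda\alpha.b$, argue
 in the same way with $\vec R$ extended by $R$.
\item The instances of $\mathtt{proj}_i\,v$ take a pure step to related values.
 For $v\,\sigma$, instantiate the clause for $\forall$ with
 $R=\den\sigma\vec R$ and use~\eqref{eq:subst}.
\item For $v\,e_1$, take $\nu\le\beta$ and $(E,E')\in\den\tau^\bot_\nu$. By
 Lemma~\ref{lem:basic}(3), pushing the instances of $v$ onto $E$ and $E'$ gives
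 stacks related at $\nu$. Apply the induction hypothesis for $e_1$ to them.
\item For a $\mathtt{case}$ term, take $\nu\le\beta$ and
 $(E,E')\in\den\tau^\bot_\nu$. The instances of the scrutinee are $\IN_j\,u$ and
 $\IN_j\,u'$ with the same $j$. By~\eqref{eq:subst}, $u$ and $u'$ are related
 at the type of $x_j$ at every $\nu'<\nu$. The induction hypothesis for the
 branch $e_j$ gives
 \[
 (E[e_j\delta\gamma[u/x_j]],\ E'[e_j\delta'\gamma'[u'/x_j]])\in\cO_{\nu'}
 \quad\text{for all }\nu'<\nu,
 \]
 and (O3) applies.
\item For $c$, take $\nu\le\beta$ and $(E,E')\in\den\NAT^\bot_\nu$.
 By~\eqref{eq:nat}, $(E[\num k],E'[\num k])\in\cO_\nu$ for all $k$. Hence
 $(E[c],E'[c])\in\cO_\nu$ by (O2).\qedhere
\end{itemize}
\end{proof}

\begin{cor}\label{cor:sound}
Let $\cO$ be adequate and $\tau$ closed. If $(e,e')\in\den\tau^\bb_\beta$ for
all $\beta<\kappa$, then $e\ciu e'$.
\end{cor}

\begin{proof}
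Every $E\in\Stk(\tau)$ satisfies $(E,E)\in\den\tau^\bot_\beta$. For the empty
stack this is (O1). For $E=E_0[f\,[\,]]$ it follows by induction, from
Proposition~\ref{prop:fund} for $f$ and Lemma~\ref{lem:basic}(3). So
$(E[e],E[e'])\in\bigcap_\beta\cO_\beta$, and adequacy applies.
\end{proof}

\subsection*{Soundness and completeness}

\begin{lem}[Exchange]\label{lem:exchange}
Suppose that $\cO$ has the exchange property.
\begin{enumerate}
\item Let $f,f'$ be values of type $\sigma\to\tau$ in the context
 $\Delta;\emptyset$. Suppose that $f\delta\,u\ciu f'\delta\,u$ for all $\delta$
 and all $u\in\Val(\sigma\delta)$. Then
 $(f\delta,f'\delta')\in(\den{\sigma\to\tau}\vec R)_\beta$ for all
 $\delta,\delta',\vec R,\beta$.
\item Let $v,v'\in\Val(\forall\alpha.\tau)$. Suppose that
 $v\,\sigma\ciu v'\,\sigma$ for all closed $\sigma$. Then
 $(v,v')\in\den{\forall\alpha.\tau}_\beta$ for all $\beta$.
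\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $f=\lambda x.b$. Since the families are decreasing, it suffices to
take $\nu\le\beta$, $(u,u')\in\den\sigma_\nu$ and $(E,E')\in\den\tau^\bot_\nu$,
and to show that $\cO_\nu$ relates
\[
p=E[f\delta\,u]\qquad\text{and}\qquad q=E'[f'\delta'\,u'].
\]
Put $r=E'[f\delta'\,u']$. The hypothesis gives $\obs(r)\le\obs(q)$. Types do not
contribute to size, so $|r|\le|f|+|q|\le|p|+|q|$. The programs $p$ and $r$ take
pure steps to $E[b\delta[u/x]]$ and $E'[b\delta'[u'/x]]$. This pair lies in
$\cO_\nu$ by Proposition~\ref{prop:fund} for $b$. The exchange property now gives
$(p,q)\in\cO_\nu$.

(2) Write $v=\Lambda\alpha.b$. Take $R\in\Rel(\sigma,\sigma')$, $\nu\le\beta$ and
$(E,E')\in(\den\tau R)^\bot_\nu$. Repeat the argument with $p=E[v\,\sigma]$,
$q=E'[v'\,\sigma']$ and $r=E'[v\,\sigma']$.
\end{proof}

\begin{prop}\label{prop:coincide}
If $\cO$ is adequate and has the exchange property, then $\lgr$ and $\ciu$
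coincide.
\end{prop}

\begin{proof}
Suppose $\Delta;\Gamma\vdash e\lgr e':\tau$, and let $\delta$ and $\gamma$ be
closing substitutions. Take $\delta'=\delta$ and $R_i=\den{\alpha_i\delta}$.
By~\eqref{eq:subst}, $\den\rho\vec R=\den{\rho\delta}$ for every type $\rho$ over
$\Delta$. By Proposition~\ref{prop:fund}, $\langle\gamma\rangle$ is related to
itself at every index. Hence $(\lambda\Gamma.e)\delta\,\langle\gamma\rangle$ and
$(\lambda\Gamma.e')\delta\,\langle\gamma\rangle$ are related by
$\den{\tau\delta}^\bb_\beta$ for every $\beta$. Corollary~\ref{cor:sound} and the
invariance of $\obs$ under pure steps give $e\delta\gamma\ciu e'\delta\gamma$.

Conversely, suppose $\Delta;\Gamma\vdash e\ciu e':\tau$. By the same invariance,
$\lambda\Gamma.e$ and $\lambda\Gamma.e'$ satisfy the hypothesis of
Lemma~\ref{lem:exchange}(1). Its conclusion is $e\lgr e'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ciu}]
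Clearly $\ciu$ is reflexive, transitive and adequate. To prove compatibility we
may, by transitivity, change one immediate subterm at a time. We compare closed
instances in a stack $E$.
\begin{itemize}
\item If the subterm is the argument of an application $v\,e$, use the stack
 $E[v\,[\,]]$.
\item If it is a value operand, write the closed instance as $t[v/x]$, with $x$
 marking the operand. Then $\obs(E[t[v/x]])=\obs(E[(\lambda x.t)\,v])$, so we
 can use the stack $E[(\lambda x.t)\,[\,]]$.
\item If it is a branch of a $\mathtt{case}$, the two instances take a pure step,
 either to the same term or to corresponding closed instances of the two
 branches.
\item If it is the body of a $\lambda$ or a $\Lambda$, the two closed instances
 satisfy the hypothesis of Lemma~\ref{lem:exchange}. Take $\cO=\cB$, as
 Proposition~\ref{prop:B} allows. The instances are then related at every
 index, so they are related by $\ciu$, by Lemma~\ref{lem:basic}(1) and
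 Corollary~\ref{cor:sound}.
\end{itemize}

Now let an adequate precongruence relate $e$ and $e'$ in the context
$\vec\alpha;\vec x{:}\vec\sigma$. It then relates the closed terms
$t=\Lambda\vec\alpha.\lambda\vec x.e$ and $t'=\Lambda\vec\alpha.\lambda\vec x.e'$.
Given $\delta$, $\gamma$ and $E$, let $K$ be the stack that applies its argument
to $\vec\alpha\delta$ and $\gamma(\vec x)$ and then continues as $E$. The
precongruence relates $K[t]$ and $K[t']$, which reduce purely to
$E[e\delta\gamma]$ and $E[e'\delta\gamma]$. Adequacy gives $e\ciu e'$.
\end{proof}

Propositions~\ref{prop:B} and~\ref{prop:coincide} and Theorem~\ref{thm:ciu}
together give the main result.

\begin{thm}[Coincidence at $\omega$]\label{thm:main}
Fix any observation and any gauge, and let $\lgr$ be the $\omega$-indexed logical
relation built on $\cB$. For all terms $e,e'$ of type $\tau$ in a context
$\Delta;\Gamma$,
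\[
e\lgr e'\iff e\ciu e'\iff e\ctx e'.
\]
In particular, must-contextual approximation for the language of~\cite{BBS} is
characterized by an $\omega$-indexed logical relation.
\end{thm}

\section{Lower bounds}
\label{sec:lower}

Throughout this section we use the must observation.

\begin{prop}\label{prop:finite}
If $\kappa$ is finite, no $\kappa$-indexed observation relation gives
${\lgr}\subseteq{\ctx}$.
\end{prop}

\begin{proof}
By~\eqref{eq:nat} and Lemma~\ref{lem:basic}, $\num\kappa\lgr\num{\kappa+1}$. But
some stack converges on the first numeral and diverges on the second.
\end{proof}

\subsection*{Relations without indices}

For deterministic languages, syntactic minimal invariance gives a relational
interpretation of recursive types that needs no indices~\cite{BH}. The authors
of~\cite{BBS} turned to step-indexing because they saw no way to adapt that
argument to countable choice. We show that the unindexed biorthogonal equations
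can in fact be unsolvable.

For a plain relation $S$ on closed values, let $S^\bot$ contain the pairs of
stacks $(E,E')$ such that $E[v]\Downarrow$ implies $E'[v']\Downarrow$ for all
$(v,v')\in S$. Let $S^\bb$ contain the pairs of terms $(e,e')$ such that
$E[e]\Downarrow$ implies $E'[e']\Downarrow$ for all $(E,E')\in S^\bot$. An
unindexed interpretation of the type $\mu\alpha'.\alpha'\to\alpha$, with
$\alpha$ interpreted by $S$, is a solution $D$ of
\begin{equation}\label{eq:D}
D=\{(\IN\,f,\IN\,f')\mid\forall(y,y')\in D.\ (f\,y,f'\,y')\in S^\bb\}.
\end{equation}

\begin{thm}\label{thm:none}
There is a relation $S$ on $\Val(\NAT\to\ONE)$ for which \eqref{eq:D} has no
solution. Moreover, $S$ is biorthogonally closed: it contains every pair of
values in $S^\bb$.
\end{thm}

\begin{proof}
The proof is a variant of Curry's paradox. Let
\[
S=\{(h,h')\mid (h\,\CH)\uparrow\},\qquad T=(\lambda h.h\,\CH)\,[\,].
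\]
The pair $(T,(\lambda h.\Omega)\,[\,])$ lies in $S^\bot$, and its second
component must-converges on no term. Therefore
\begin{equation}\label{eq:test}
(e,e')\in S^\bb\quad\text{implies}\quad T[e]\uparrow .
\end{equation}
In particular, $S$ is biorthogonally closed. Now define
\[
H(y)=\lambda k.\,\CASE{k}\bigl(\IN_1\,z.\,\unit\mid
 \IN_2\,z.\,(\lambda h.h\,z)(\CASE{y}\IN\,f.\,f\,y)\bigr),
\qquad w=\IN\,(\lambda y.H(y)).
\]
For $y=\IN\,f$ we have $H(y)\,\num{k+1}\pure^*(\lambda h.h\,\num k)(f\,y)$.

Suppose that $D$ solves~\eqref{eq:D}, and let $(y,y')\in D$ with $y=\IN\,f$.
By~\eqref{eq:D} and~\eqref{eq:test}, $T[f\,y]\uparrow$. So either
$(f\,y)\uparrow$, or $f\,y$ reduces to a value $h$ with $(h\,\num k)\uparrow$ for
some $k$. In both cases $(H(y)\,\num{k+1})\uparrow$ for some $k$. We have shown
\begin{equation}\label{eq:H}
(y,y')\in D\quad\text{implies}\quad (H(y),H(y'))\in S .
\end{equation}
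The relation $S^\bb$ contains $S$ and is closed under pure expansion. So
\eqref{eq:H} and~\eqref{eq:D} give $(w,w)\in D$. Applying~\eqref{eq:H} to this
pair gives $(H(w)\,\CH)\uparrow$. But $H(w)\,\num{k+1}\pure^*H(w)\,\num k$ and
$H(w)\,\num0\pure^*\unit$, so $(H(w)\,\CH)\Downarrow$. This is a contradiction.
\end{proof}

\subsection*{Relations closed under reduction}

Call $\cO$ \emph{reduction-closed} if $(p,q)\in\cO_\beta$ and $q\pure q'$ imply
$(p,q')\in\cO_\beta$. The observation relation of~\cite{BBS} has this property.
We use two standard facts~\cite{Sacks}. Every infinite ordinal below $\CK$ is
the order type of a computable well-ordering of $\N$. Every computable
well-founded tree has rank below $\CK$.

For $k\in\N$ and a program $q$, let $M_{k,q}=(\lambda x.t_k(x))\,[\,]$, where
\[
t_0(x)=\CASE{x}(\IN_1\,y.\,q\mid\IN_2\,y.\,\unit),\qquad
t_{k+1}(x)=\CASE{x}(\IN_1\,y.\,\unit\mid\IN_2\,y.\,t_k(y)).
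\]
Then $M_{k,q}[\num k]\pure^*q$, and $M_{k,q}[\num j]\pure^*\unit$ for $j\ne k$.

\begin{thm}\label{thm:ck}
The least $\kappa$ for which some reduction-closed $\kappa$-indexed observation
relation gives ${\lgr}={\ctx}$ is $\CK$.
\end{thm}

\begin{proof}
The upper bound is essentially the remark in~\cite{BBS}, which credits Apt and
Plotkin~\cite{AP}. If $p\Downarrow$, let $\rk(p)$ be the rank of its reduction
tree. The tree is computable, so $\rk(p)<\CK$. For $\beta<\CK$, put
\[
\cO_\beta=\{(p,q)\mid \text{if }p\Downarrow\text{ and }\rk(p)<\beta,\text{ then }q\Downarrow\}.
\]
Every step lowers the rank, so (O1)--(O3) hold. The relation is adequate. It is
closed under replacing $q$ by any $q'$ with $\obs(q)\le\obs(q')$, so it is
reduction-closed and has the exchange property. Now apply
Proposition~\ref{prop:coincide} and Theorem~\ref{thm:ciu}.

For the lower bound, let $\kappa<\CK$, let $\cO$ be reduction-closed, and assume
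${\ctx}\subseteq{\lgr}$. We find a pair related by $\lgr$ but not by $\ctx$.
For $\beta<\kappa$, call a program $p$ \emph{$\beta$-long} if
$(p,q)\in\cO_\beta$ for every $q$.

\smallskip\noindent\emph{Step 1: pure reductions.}
Suppose $p\pure p'$. If $p'$ is $\beta$-long, then so is $p$. If the step is an
unfold-fold reduction, it suffices that $p'$ be $\nu$-long for all $\nu<\beta$.
To see this, match the step with $(\lambda z.q)\,\unit\pure q$, apply (O2) or
(O3), and then use reduction-closure. By induction it follows, for finite
$n<\kappa$, that $p$ is $n$-long if its pure reduction sequence contains at
least $n+1$ unfold-fold steps.

\smallskip\noindent\emph{Step 2: choice.}
Put $C=\lambda z.\CH$. Let $K\in\Stk(\NAT)$ be such that, for each $j$, the pure
reduction sequence of $K[\num j]$ contains at least $j+1$ unfold-fold steps. We
claim that if some $K[\num k]$ is $\beta$-long, then so is $K[C\,\unit]$.

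Fix $q$. We first check that $(K,M_{k,q})\in\den\NAT^\bot_\beta$. Let
$\nu\le\beta$ and $(\num j,\num{j'})\in\den\NAT_\nu$. If $j'\ne k$, then (O1)
applies. If $j=j'=k$, then $K[\num j]$ is $\nu$-long by assumption. In the
remaining case $j\ne j'$, so $\nu<j$ by~\eqref{eq:nat}, and $K[\num j]$ is
$\nu$-long by Step~1.

By Theorem~\ref{thm:ciu} we have $\CH\ctx\num k$, and hence $\CH\lgr\num k$. This
says that $(C,\lambda z.\num k)\in\den{\ONE\to\NAT}_\beta$. Therefore
\[
(K[C\,\unit],\ M_{k,q}[(\lambda z.\num k)\,\unit])\in\cO_\beta .
\]
The second program reduces purely to $q$, so reduction-closure proves the claim.

\smallskip\noindent\emph{Step 3: descending a well-ordering.}
Let $\prec$ be a computable well-ordering of $\N$ of type $\kappa+\omega$, and let
$\|a\|$ be the position of $a$ in it. Define a recursive function
$W:\NAT\to\ONE$ as follows. On input $a$, it obtains $j$ by calling $C\,\unit$
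and traverses the numeral $\num j$. It then calls $W\,\num j$ if $j\prec a$, and
returns $\unit$ otherwise. Thus there are stacks $K_a$ with
\[
W\,\num a\pure^*K_a[C\,\unit],\qquad
K_a[\num j]\pure^*
\begin{cases}W\,\num j&\text{if }j\prec a,\\ \unit&\text{otherwise,}\end{cases}
\]
where the second reduction contains at least $j+1$ unfold-fold steps. Since
$\prec$ is well-founded, $(W\,\num a)\Downarrow$ for all $a$.

Fix $E\in\Stk(\ONE)$. We show by induction on $\beta<\kappa$ that
$E[W\,\num a]$ is $\beta$-long whenever $\beta<\|a\|$. Choose $k$ with
$\|k\|=\beta$, so that $k\prec a$. By the induction hypothesis, $E[W\,\num k]$ is
$\nu$-long for all $\nu<\beta$. By Step~1, $E[K_a[\num k]]$ is $\beta$-long. By
Step~2 so is $E[K_a[C\,\unit]]$, and by Step~1 so is $E[W\,\num a]$.

Finally, take $a$ with $\|a\|=\kappa$. Then $E[(\lambda z.W\,\num a)\,\unit]$ is
$\beta$-long for all $E$ and all $\beta<\kappa$. Hence $W\,\num a\lgr\Omega$,
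although $(W\,\num a)\Downarrow$ and $\Omega\uparrow$.
\end{proof}

\section{Applications}
\label{sec:appl}

We now take $\cO=\cB$. By Theorem~\ref{thm:main}, a proof of a contextual
approximation may use whichever gauge is convenient. The next lemma frees such
proofs from matching the two programs step by step.

\begin{lem}[One-sided steps]\label{lem:left}
Suppose that $(p',q')\in\cB_n$ and $\obs(q')\le\obs(q)$.
\begin{enumerate}
\item If $|q'|\le|q|$, then $(p',q)\in\cB_n$.
\item If $p\pure p'$ and $|q'|+3\le g(|p|+|q|)$, then $(p,q)\in\cB_{n+1}$.
\item For the must observation, if $p=E[\CH]$, $p'=E[\num k]$ and
 $|q'|+3k+6\le g(|p|+|q|)$, then $(p,q)\in\cB_{n+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Definition~\ref{def:B}, since $g$ is monotone. For (2),
take $r=(\lambda z.q')\,\unit$. For (3), take $r=M_{k,q'}[\CH]$. It has size
$|q'|+3k+6$, and $\obs(r)=\obs(q')$. The pair $(E[\num j],M_{k,q'}[\num j])$ lies
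in $\cB_n$ by (O1) if $j\ne k$, and by part (1) if $j=k$.
\end{proof}

\subsection*{Data refinement}

The size bound does not obstruct the usual simulation argument between two
representations of a type, even when the matching choices cannot be computed.

\begin{prop}
Use the must observation. Let $R\subseteq\Val(\tau)\times\Val(\tau')$ be invariant
under changes of type arguments, and regard it as a constant indexed relation.
For every sufficiently large gauge, the following holds. Suppose that $e$ is not
a value. Suppose also that, if $e\Downarrow$, then $e'\Downarrow$ and for each
value $v'$ of $e'$ there is a value $v$ of $e$ with $(v,v')\in R$. Then
$(e,e')\in R^\bb_n$ for all $n$.
\end{prop}

\begin{proof}
Consider such $e,e'$ together with stacks $E,E'$, and put $p=E[e]$ and
$q=E'[e']$. If $\obs(p)\le\obs(q)$, then $(p,q)\in\cB_n$ for all $n$. Otherwise
$e\Downarrow$ and $q\uparrow$. So there are $(v,v')\in R$ with
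$E'[v']\uparrow$ and a nonempty reduction sequence from $p$ to $E[v]$. Fix these.
Fix also a program $Q$ with $Q\uparrow$ and $|Q|\ge|E'[v']|$, such that
$|Q|\ge3k+6$ for $k=0$ and for every number $k$ chosen in the sequence.

Up to type arguments, only finitely many quadruples $(E,e,E',e')$ have a given
value of $|p|+|q|$. Hence every sufficiently large gauge satisfies $g(m)\ge2m$
for all $m$, and $g(|p|+|q|)\ge2|Q|$ for all these quadruples.

Now let $(E,E')\in R^\bot_n$. Then $(E[v],E'[v'])\in\cB_n$, so
$(E[v],Q)\in\cB_n$ by Lemma~\ref{lem:left}(1). Walk back along the reduction
sequence using parts (2) and (3) of that lemma. Keep $Q$ on the right until the
step out of $p$, and replace it by $q$ at that step. This gives
$(p,q)\in\cB_n$.
\end{proof}

\subsection*{Recursion-induction}

The next rule is proved for may- and must-approximation in~\cite{Lassen,BBS}.
The must case in~\cite{BBS} uses induction up to $\omega_1$. Here an induction on
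natural numbers covers every observation.

\begin{prop}
Let $v$ and $v'$ be closed values with $v\,v'\ctx v':\sigma\to\tau$. Then
$\mathit{fix}(v)\ctx v'$.
\end{prop}

\begin{proof}
We show $(h_v,v')\in\den{\sigma\to\tau}_n$ by induction on $n$. The case $n=0$ is
trivial. For the step, take $(u,u')\in\den\sigma_{n+1}$ and
$(E,E')\in\den\tau^\bot_{n+1}$, and put $q=E'[v'\,u']$. We must show
$(E[h_v\,u],q)\in\cB_{n+1}$.

By (O2), the stacks $K=E[(\lambda z.z\,u)\,[\,]]$ and
$K'=E'[(\lambda z.z\,u')\,[\,]]$ are related by $\den{\sigma\to\tau}^\bot_n$. The
induction hypothesis and the fundamental property for $v$ then give
$(K[v\,h_v],q')\in\cB_n$, where $q'=K'[v\,v']$. By the premise,
$\obs(q')\le\obs(K'[v'])=\obs(q)$. Counting nodes gives $|q'|=|q|+|v|+4$.

The program $E[h_v\,u]$ reaches $K[v\,h_v]$ in three pure steps. Each program
along the way contains $d_v$, which has size $|v|+13$. So
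Lemma~\ref{lem:left}(2) applies three times, first passing from $q'$ to $q$ and
then keeping $q$. This completes the induction.

By Corollary~\ref{cor:sound} and Theorem~\ref{thm:ciu}, $h_v\ctx v'$. Therefore
$\mathit{fix}(v)\ctx v\,h_v\ctx v\,v'\ctx v'$.
\end{proof}

\subsection*{Parametricity}

Let $\mathbf 2=\mu\alpha.\ONE+\ONE$, with values $\mathsf{tt}$ and $\mathsf{ff}$
and the evident conditional. The following equation extends the case analysis
of \cite[Lemma~6.4]{BBS} to every observation.

\begin{prop}
For $v\in\Val(\forall\alpha.\alpha\times\alpha\to\alpha)$ and $t,s\in\Val(\tau)$,
the terms
\[
v\,\tau\,\langle t,s\rangle\qquad\text{and}\qquad
\mathtt{if}\ v\,\mathbf 2\,\langle\mathsf{tt},\mathsf{ff}\rangle\ \mathtt{then}\ t\ \mathtt{else}\ s
\]
approximate each other contextually.
\end{prop}

\begin{proof}
Let $R$ be the constant relation $\{(t,\mathsf{tt}),(s,\mathsf{ff})\}$. The
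fundamental property for
$\alpha;\,z{:}\alpha\times\alpha\vdash v\,\alpha\,z:\alpha$ gives
$(v\,\tau\,\langle t,s\rangle,\ v\,\mathbf 2\,\langle\mathsf{tt},\mathsf{ff}\rangle)\in R^\bb_n$
for all $n$. For $E\in\Stk(\tau)$, put
$E'=E[\mathtt{if}\ [\,]\ \mathtt{then}\ t\ \mathtt{else}\ s]$. The stacks $E$ and
$E'$ have equal observations on $R$-related values, so $(E,E')\in R^\bot_n$.
Adequacy of $\cB$ and Theorem~\ref{thm:ciu} give one approximation. The converse
of $R$ gives the other.
\end{proof}

\section{Comparison to earlier work}

The calculus, the shape of the type interpretation, and the last two
applications are taken from~\cite{BBS}. The new ingredients are the bounded
observation relation, the completeness argument by exchange, and the lower
bounds. Matching operations answer by answer is familiar from the operational
theory of algebraic effects~\cite{JSV}.

The pigeonhole argument in Proposition~\ref{prop:B} is the quantifier inversion
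used by Tassarotti, Jung and Harper~\cite{TJH}, who assume bounded
nondeterminism. Timany et al.~\cite{Trillium} weaken that assumption to relative
image-finiteness of the refinement being proved. In both works finiteness is a
hypothesis of the soundness theorem. Here it is part of the observation
relation, and Theorem~\ref{thm:main} shows that no contextual approximation is
lost by imposing it.

The models of~\cite{BBS,BBM,AB} observe the left-hand program through ordinal
approximants of its termination behaviour. Theorem~\ref{thm:ck} identifies a
property of such a design that forces transfinite indices, namely closure under
reduction on the right. Like the observation relation of~\cite{BBS}, ours refers
to the unindexed termination predicate. It is the stratification that becomes
finite.

One question remains open. Our completeness proof uses the fact that
Definition~\ref{def:log} and the function clause relate applications. These keep
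the arguments visible in the programs, whereas substitution may discard them. We
do not know whether some $\omega$-indexed observation relation is also sound and
complete for the variant that relates substituted bodies.

\end{document}
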